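\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}

\title[A short proof for degenerate Fokker--Planck equations]{A short proof of existence and uniqueness for Fokker--Planck equations with degenerate time-inhomogeneous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

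\begin{abstract}
D\"oring, Gonon, Pr\"omel and Reichmann established well-posedness of the Fokker--Planck equation for a Markov generator multiplied by a time-dependent coefficient that may vanish and may be unbounded. We give a short proof of their theorem in its full generality. A given solution is continued past the terminal time with coefficient one and realized as the marginals of a single process, whose clock is then inverted. The argument needs no space-time martingale problem, no concatenation of processes and no truncation of the coefficient, and it quotes no result on forward equations.
\end{abstract}

\maketitle
\frenchspacing

\section{Introduction}

The marginal laws of a Markov process solve its Fokker--Planck equation. Many constructions of processes with prescribed marginals depend on knowing that the equation has no other solution. This is delicate when the coefficients degenerate.

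This article concerns the equation
\begin{equation}\label{eq:intro}
  \int_E f \dd p_t-\int_E f\dd\mu_0=\int_0^t\int_E \sigma(s,x)\A f(x)\,p_s(\mathrm{d}x)\dd s,\quad t\in[0,t_0],
\end{equation}
for probability measures $p_t$ on a locally compact space $E$. The operator $\A$ has a well-posed martingale problem. The coefficient $\sigma\ge0$ is allowed to have zeros, to be unbounded, or to be merely measurable in $x$. D\"oring, Gonon, Pr\"omel and Reichmann \cite[Thm.~4.1]{DGPR} gave conditions under which \eqref{eq:intro} has exactly one solution, motivated by their work on Skorokhod embeddings for L\'evy processes \cite{DGPR2}. Our aim is a simpler proof of that result, which is Theorem~\ref{thm:main} below.

When $\sigma$ is \textit{time-homogeneous}, the link between $\sigma\A$ and random time-changes is classical; see \cite[Chap.~6]{EK} and, for L\'evy-type processes, \cite{KS18,Kuehn}. The passage from forward equations to martingale problems goes back to Echeverr\'ia \cite{Ech} and was developed in \cite{EK,BK,Kurtz,KuSt}. For diffusions it is known as the superposition principle; see \cite{Fig,Tre} and the recent account in \cite{BCR}.

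For the \textit{time-inhomogeneous} coefficients considered here, the only earlier proof known to us is that of \cite{DGPR}. It verifies the hypotheses of two uniqueness theorems of Kurtz \cite{Kurtz} for the space-time operator $\partial_t+\sigma\A$. For bounded $\sigma$, a solution of the martingale problem is time-changed back and then glued to a second process, because its clock stops at $t_0$. Unbounded $\sigma$ is reached by truncation and stopped martingale problems. Further arguments handle general initial laws and solutions without regular paths.

We avoid these steps by working with the given solution of \eqref{eq:intro} from the start.
\begin{itemize}
  \item We continue it beyond $t_0$ with coefficient $1$. For measures this is immediate. It forces the clock to run forever and makes the inverse clock a family of \emph{bounded} stopping times, so there is nothing to glue.
  \item We construct \emph{one} process with these marginals. Averaging in time against gamma densities turns \eqref{eq:intro} exactly into an implicit Euler scheme, and each step of the scheme is realized by a martingale coupling.
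  \item We invert the clock of this process. Optional sampling identifies the result, by the same argument for bounded and unbounded $\sigma$.
\end{itemize}
In particular, no martingale problem has to be shown to be well-posed, and Kurtz's theorems are not used. Beyond basic martingale and measure theory we need only four textbook facts, which are stated in the appendix.

Several ingredients are borrowed, although we prove them here. The construction of the time-change through the differential equation for its inverse, and with it the existence proof, follows \cite[Sec.~3 and Lem.~A.3]{DGPR}. Inverting the clock is the idea of \cite[Chap.~6, Thm.~1.4]{EK} and \cite[Prop.~4.5]{DGPR}, and our use of conservativeness is modelled on \cite[Chap.~4, Thm.~3.8]{EK}. Proposition~\ref{prop:super} is a superposition principle of a known kind, cf. \cite{Kurtz,KuSt}. The convexity inequality in its proof comes from the proof of Echeverr\'ia's theorem \cite[Chap.~4, Thm.~9.17]{EK}, and measurable coefficients are treated by $L^1$-approximation as in \cite{Fig,Tre}. Our contribution is the shorter route described above.

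\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:notation} fixes the setting. Section~\ref{sec:time-change} solves the time-change equation and deduces existence. Section~\ref{sec:uniqueness} states the main theorem and proves uniqueness. Appendix~\ref{sec:appendix} lists the quoted results.

\section{Notation and Assumptions}\label{sec:notation}

Let $(E,d)$ be a locally compact, complete, separable metric space and $\mathcal{P}(E)$ the set of its Borel probability measures. We write $\mu(f):=\int f\dd\mu$, and $\|\cdot\|$ for the sup-norm. The one-point compactification $\bar E:=E\cup\{\Delta\}$ is compact and metrizable, with $\Delta$ isolated if $E$ is compact. The space $C_0(E)$ consists of the continuous functions on $\bar E$ that vanish at $\Delta$. The space of RCLL (right-continuous with left limits) paths in $E$ is $D_E[0,\infty)$, and $Z$ is its coordinate process. On bounded time intervals such paths stay in compact subsets of $E$.

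Fix a linear operator $\A\colon\D\to C_0(E)$ with $\D\subset C_0(E)$. An RCLL process $M$ in $E$ solves the \textit{martingale problem for $(\A,\mu)$} if $M_0$ has law $\mu$ and $f(M_u)-\int_0^u\A f(M_v)\dd v$ is a martingale in the filtration of $M$ for every $f\in\D$.

\begin{definition}
Let $J$ be $[0,t_0]$ or $[0,\infty)$. Let $a\colon J\times E\to[0,\infty)$ be measurable, with $a\A f$ bounded for each $f\in\D$. A family $(p_t)_{t\in J}\subset\mathcal{P}(E)$ solves the Fokker--Planck equation for $(a\A,\mu_0)$ if $p_0=\mu_0$, the map $s\mapsto p_s(g(s,\cdot))$ is measurable for all bounded measurable $g$, and
\begin{equation}\label{eq:FP}
  p_t(f)-\mu_0(f)=\int_0^t p_s\big(a(s,\cdot)\A f\big)\dd s,\quad t\in J,\ f\in\D.
\end{equation}
\end{definition}

\begin{definition}\label{def:paths}
Let $H\colon E\to[0,\infty)$ be measurable. For $\omega\in D_E[0,\infty)$ put
\[
  \rho=\rho(\omega):=\inf\Big\{u\ge0:\int_0^u \frac{\mathrm{d}v}{H(\omega_v)}=\infty\Big\}.
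\]
The path $\omega$ is regular if $H(\omega_u)>0$ for all $u<\rho$, and $H(\omega_\rho)=0$ in case $\rho<\infty$. It is recurrent if it spends infinite time in every ball around $\omega_0$.
\end{definition}

\subsection{Assumptions}

The following are the hypotheses of \cite[Thm.~4.1]{DGPR}. They are in force throughout.

\begin{assumption}[The coefficient]\label{ass:sigma}
We have $t_0>0$ and $\sigma(t,x)=H(x)\tilde\sigma(t,x)$ with measurable $H\colon E\to[0,\infty)$ and $\tilde\sigma\colon[0,t_0]\times E\to(0,\infty)$. For every compact $K\subset E$ and $S\in(0,t_0)$ there are $C_1,C_2,C_3>0$, with $C_3$ independent of $S$, such that
\[
  |\tilde\sigma(t,x)-\tilde\sigma(s,x)|\le C_1|t-s|,\qquad C_2\le\tilde\sigma(t,x)\le C_3,\qquad s,t\in[0,S],\ x\in K.
\]
\end{assumption}

\begin{assumption}[The operator]\label{ass:A}
$\D$ is a dense subalgebra of $C_0(E)$. The operator is conservative: there are $h_j\in\D$ with $\sup_j(\|h_j\|+\|\A h_j\|)<\infty$ such that $h_j\to1$ and $\A h_j\to0$ pointwise on $E$. For each $\mu\in\mathcal{P}(E)$ the martingale problem for $(\A,\mu)$ has an RCLL solution, whose law $P_\mu$ is unique. We write $P_x:=P_{\delta_x}$.
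\end{assumption}

\begin{assumption}[Regularity]\label{ass:H}
For each $x\in E$, $P_x$-almost every path is regular.
\end{assumption}

\begin{assumption}[Boundedness or recurrence]\label{ass:alt}
At least one of the following holds:
\begin{enumerate}
  \item[(a)] $\sigma$ is bounded;
  \item[(b)] $P_x$-almost every path is recurrent for each $x\in E$, $H$ is bounded on compact sets, and $\sigma\A f\in C_0([0,t_0]\times E)$ for each $f\in\D$.
\end{enumerate}
\end{assumption}

In either case,
\begin{equation}\label{eq:bounded}
  \sigma\A f\text{ is bounded for }f\in\D,\quad\text{and}\quad\sigma\text{ is bounded on }[0,t_0)\times K\text{ for compact }K.
\end{equation}
Since $C_0(E)$ is separable, we can fix a countable set $\D_0=\{f_1,f_2,\dots\}\subset\D$ such that the pairs $(f_i,\A f_i)$ are uniformly dense in the graph of $\A$. We enlarge it so that it contains all $h_j$ and is closed under $f\mapsto f^2$. Being dense in $C_0(E)$, it separates the points of $\bar E$.

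\section{The Time-Change and Existence of Solutions}\label{sec:time-change}

For a path $\omega\in D_E[0,\infty)$ we consider finite solutions $\tau$ of
\begin{equation}\label{eq:clock}
  \tau(t)=\int_0^t\sigma(s,\omega_{\tau(s)})\dd s.
\end{equation}

\subsection{Solving the Time-Change Equation}

Call $\omega$ \textit{admissible} if it is regular and spends infinite time in some Borel set $B\subset E$ for which $\sigma$ is bounded on $[0,t_0)\times B$.

\begin{lemma}\label{lem:clock}
Let $\mu_0\in\mathcal{P}(E)$.
\begin{enumerate}
  \item[(i)] $P_{\mu_0}$-almost every path is admissible.
  \item[(ii)] For admissible $\omega$, equation \eqref{eq:clock} has a solution $\tau(\cdot,\omega)\colon[0,t_0]\to[0,\infty)$. Every solution on an interval $[0,S]$ with $S<t_0$ coincides with it there.
  \item[(iii)] Each $\tau(t,\cdot)$ is a stopping time for the usual $P_{\mu_0}$-augmentation of the filtration of $Z$.
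\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} Let $N$ be the set of non-regular paths, together with the non-recurrent ones in case~(b). It is analytic, hence universally measurable. Its Borel subsets are null for every $P_x$, and so for $P_{\mu_0}=\int P_x\,\mu_0(\mathrm{d}x)$ (Theorem~\ref{thm:mixture}). Thus $N$ is $P_{\mu_0}$-null. For $\omega\notin N$, take $B=E$ in case~(a) and a relatively compact ball around $\omega_0$ in case~(b).
\smallskip

\textit{(ii)} A solution on $[0,t]$, $t<t_0$, is non-decreasing and absolutely continuous. Hence, for Borel $\varphi$ with values in $[0,\infty]$ and with $0\cdot\infty=0$,
\begin{equation}\label{eq:subst}
  \int_0^{\tau(t)}\varphi(u)\dd u=\int_0^t\varphi(\tau(s))\,\sigma(s,\omega_{\tau(s)})\dd s.
\end{equation}
For $\varphi(u)=1/H(\omega_u)$ the right-hand side is finite by Assumption~\ref{ass:sigma}. For $\varphi(u)=\one_B(\omega_u)$ it is at most $t_0\sup_{[0,t_0)\times B}\sigma$. Therefore
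\begin{equation}\label{eq:apriori}
  \tau(t)\le\rho\quad\text{and}\quad\tau(t)\le C(\omega),
\end{equation}
where $C(\omega)<\infty$ depends on the path only.

Fix $S\in(0,t_0)$. For $u$ in a compact subinterval of $[0,\rho)$, both the supremum and the Lipschitz constant of $t\mapsto1/\sigma(t\wedge S,\omega_u)$ are at most a constant times $1/H(\omega_u)$, which is integrable there. By Theorem~\ref{thm:picard}, the equation
\begin{equation}\label{eq:inverse}
  T(u)=\int_0^u\frac{\mathrm{d}v}{\sigma(T(v)\wedge S,\omega_v)},\quad u<\rho,
\end{equation}
has a unique solution. It is continuous and strictly increasing, so it maps $[0,\rho)$ onto an interval $[0,t^*)$, with $t^*=0$ if $\rho=0$.

For $t\in[0,S]$, set $\tau(t):=T^{-1}(t)$ if $t<t^*$ and $\tau(t):=\rho$ otherwise. For $t<t^*$ the substitution $s=T(u)$ gives
\[
  \int_0^t\sigma(s,\omega_{\tau(s)})\dd s=\int_0^{\tau(t)}\sigma(T(u),\omega_u)\,T'(u)\dd u=\tau(t).
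\]
If $t^*\le S$, then $\rho<\infty$ by the second bound in \eqref{eq:apriori}. In that case \eqref{eq:clock} holds at $t^*$ by monotone convergence, and on $[t^*,S]$ because $H(\omega_\rho)=0$.

Conversely, let $\tau$ be any solution on $[0,S]$, and suppose $\tau(t)<\rho$. The integrand in \eqref{eq:clock} is then positive on $[0,t]$, so $\tau$ has a continuous inverse $\tilde T$ on $[0,\tau(t)]$. By \eqref{eq:subst} with $\varphi(u)=1/\sigma(\tilde T(u),\omega_u)$, this inverse solves \eqref{eq:inverse}. Hence $T(\tau(t))=t$. If two solutions satisfied $\tau_1(t)<\tau_2(t)$, then $u:=\tau_1(t)$ would be less than $\rho$ by \eqref{eq:apriori}, and equal to $\tau_2(s)$ for some $s<t$. This gives the contradiction $t=T(u)=s$.

The solutions for different $S$ are therefore consistent. By \eqref{eq:apriori} and monotone convergence they extend to a finite solution on $[0,t_0]$.
\smallskip

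\textit{(iii)} The time $\rho$ is a stopping time. On $\{u<\rho\}$, the value $T(u)$ is a limit of Picard iterates and hence a measurable function of the path up to time $u$. For $t\le S$ the claim follows from
\[
  \{\tau(t)\le u\}=\{\rho\le u\}\cup\{u<\rho,\ T(u)\ge t\},
\]
and $\tau(t_0)$ is an increasing limit of such times.
\end{proof}

\subsection{The Marginals of the Time-Changed Process}

\begin{proposition}\label{prop:existence}
Let $p_t$ be the law of $Z_{\tau(t,Z)}$ under $P_{\mu_0}$. Then $(p_t)_{t\in[0,t_0]}$ solves the Fokker--Planck equation for $(\sigma\A,\mu_0)$.
\end{proposition}

\begin{proof}
For $f\in\D$ consider the martingale $N_u:=f(Z_u)-f(Z_0)-\int_0^u\A f(Z_v)\dd v$. The substitution $v=\tau(s)$ gives
\[
  N_{\tau(t)}=f(Z_{\tau(t)})-f(Z_0)-\int_0^t\sigma(s,Z_{\tau(s)})\A f(Z_{\tau(s)})\dd s.
\]
By \eqref{eq:bounded} this is bounded by a constant independent of $t\le t_0$. Since $\tau$ is continuous, $N$ stopped at $\tau(t_0)$ is a bounded martingale, and so $\E[N_{\tau(t)}]=0$. The process $Z_{\tau(\cdot)}$ is right-continuous, so Fubini's theorem yields both the measurability condition and \eqref{eq:FP}.
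\end{proof}

\section{Uniqueness for the Fokker--Planck Equation}\label{sec:uniqueness}

\begin{theorem}[{\cite[Thm.~4.1]{DGPR}}]\label{thm:main}
Let Assumptions~\ref{ass:sigma}--\ref{ass:alt} hold and let $\mu_0\in\mathcal{P}(E)$.
\begin{enumerate}
  \item[(i)] The Fokker--Planck equation for $(\sigma\A,\mu_0)$ has a solution $(p_t)_{t\in[0,t_0]}$.
  \item[(ii)] Every solution $(q_t)_{t\in[0,t_0]}$ satisfies $q_t=p_t$ for all $t\in[0,t_0]$.
\end{enumerate}
\end{theorem}

Part (i) is Proposition~\ref{prop:existence}. For part (ii), Section~\ref{subsec:super} attaches a process to a given solution, and Section~\ref{subsec:invert} identifies this process as the one from Section~\ref{sec:time-change}.

\subsection{From the Fokker--Planck Equation to a Process}\label{subsec:super}

\begin{proposition}\label{prop:super}
Let $a\colon[0,\infty)\times\bar E\to[0,\infty)$ be measurable, with $a\A f$ bounded for each $f\in\D$. Let $(q_t)_{t\ge0}$ solve the Fokker--Planck equation for $(a\A,\mu_0)$. Then there is an RCLL process $X$ in $\bar E$ such that $X_t$ has law $q_t$ for all $t\ge0$ and
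\begin{equation}\label{eq:Nf}
  N^f_t:=f(X_t)-\int_0^t a(s,X_s)\A f(X_s)\dd s
\end{equation}
is a martingale in the filtration of $X$ for every $f\in\D_0$.
\end{proposition}

\begin{proof}
\textit{Step 1: Averaging in time.} Fix $n\ge1$. On $[0,\infty)\times E$ define $m:=\mathrm{d}t\,q_t(\mathrm{d}x)$ and the probability measures
\[
  \beta_0:=\delta_0\otimes\mu_0,\qquad \beta_k:=\gamma_k(t)\,m,\qquad\text{where }\gamma_k(t):=ne^{-nt}\frac{(nt)^{k-1}}{(k-1)!},\quad k\ge1.
\]
Note that $\frac1n\sum_{k\ge1}\beta_k=m$. We have $\gamma_1(0)=n$ and $\gamma_1'=-n\gamma_1$, while $\gamma_k(0)=0$ and $\gamma_k'=n(\gamma_{k-1}-\gamma_k)$ for $k\ge2$. Integration by parts therefore turns \eqref{eq:FP} into
\begin{equation}\label{eq:euler}
  \beta_k\big(f-\tfrac1n a\A f\big)=\beta_{k-1}(f),\quad f\in\D,\ k\ge1.
\end{equation}

\textit{Step 2: A Markov chain.} Consider the bounded $\R^n$-valued maps $F:=(f_1,\dots,f_n)$ and $G:=F-\frac1na\A F$ on $[0,\infty)\times E$. We claim that
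\begin{equation}\label{eq:convex}
  \beta_{k-1}(\Phi\circ F)\le\beta_k(\Phi\circ G)\quad\text{for all convex }\Phi\colon\R^n\to\R.
\end{equation}
Take a closed ball containing the ranges of $F$ and $G$. It suffices to treat polynomials $\Phi$ that are convex on this ball: mollify $\Phi$, add $\varepsilon|\cdot|^2$, and approximate in $C^2$. We may also assume $\Phi(0)=0$, so that $\Phi\circ F\in\D$. For fixed $x\in E$, the function $h:=\Phi\circ F-\nabla\Phi(F(x))\cdot F\in\D$ attains its minimum at $x$. Hence $\A h(x)=\lim_{u\downarrow0}u^{-1}\E^{P_x}[h(Z_u)-h(x)]\ge0$. This means $\A(\Phi\circ F)\ge\nabla\Phi(F)\cdot\A F$, and so
\[
  \Phi\circ G\ \ge\ \Phi\circ F-\tfrac1n a\,\nabla\Phi(F)\cdot\A F\ \ge\ \Phi\circ F-\tfrac1n a\,\A(\Phi\circ F).
\]
Integrating against $\beta_k$ and using \eqref{eq:euler} proves \eqref{eq:convex}.

By Strassen's Theorem~\ref{thm:strassen}, there is a mean-preserving kernel $R_k$ that carries $\beta_{k-1}\circ F^{-1}$ to $\beta_k\circ G^{-1}$. Let $\xi_0$ have law $\beta_0$. Given $\xi_0,\dots,\xi_{k-1}$, draw $w$ from $R_k(F(\xi_{k-1}),\cdot)$, and then draw $\xi_k$ from the regular conditional law $\beta_k(\,\cdot\mid G=w)$. Then $\xi_k$ has law $\beta_k$, and
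\[
  \E[G(\xi_k)\mid\xi_0,\dots,\xi_{k-1}]=F(\xi_{k-1}).
\]
Write $(U^n_t,X^n_t):=\xi_{\lfloor nt\rfloor}$. In the filtration of this process,
\begin{equation}\label{eq:discrete}
  f(X^n_t)-\frac1n\sum_{k=1}^{\lfloor nt\rfloor}(a\A f)(\xi_k)\quad\text{is a martingale for }f\in\{f_1,\dots,f_n\}.
\end{equation}
Moreover, $U^n_t\to t$ in probability as $n\to\infty$, since $U^n_t$ has mean $\lfloor nt\rfloor/n$ and variance at most $t/n$.
\smallskip

\textit{Step 3: Compactness.} Let $f\in\D_0$, let $\delta>0$ and let $\theta$ be a bounded stopping time. For all large $n$, \eqref{eq:discrete} applies to both $f$ and $f^2$. Optional sampling and the identity $(y-z)^2=(y^2-z^2)-2z(y-z)$ give
\[
  \E\big[(f(X^n_{\theta+\delta})-f(X^n_\theta))^2\big]\le\big(\|a\A(f^2)\|+2\|f\|\,\|a\A f\|\big)\big(\delta+\tfrac1n\big).
\]
So Aldous' Theorem~\ref{thm:aldous} applies on $\bar E$ with the metric $\sum_i2^{-i}(|f_i(x)-f_i(y)|\wedge1)$. Along a subsequence, the finite-dimensional laws of $X^n$ converge to those of an RCLL process $X$ in $\bar E$, at all times in a set $I\subset(0,\infty)$ with countable complement.

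For $f\in\D$ the map $t\mapsto q_t(f)$ is bounded and continuous by \eqref{eq:FP}. Hence, for $t\in I$,
\[
  \E[f(X_t)]=\lim_n\E[f(X^n_t)]=\lim_n\E[q_{U^n_t}(f)]=q_t(f).
\]
This extends to all $t\ge0$ by right-continuity and to all $f\in C_0(E)$ by density. Thus $X_t$ has law $q_t$.
\smallskip

\textit{Step 4: The martingale property.} Fix $s_1,\dots,s_l\le s<t$ in $I$ and a continuous $\psi\colon\bar E^l\to[-1,1]$. Put $\Psi_n:=\psi(X^n_{s_1},\dots,X^n_{s_l})$ and $\Psi:=\psi(X_{s_1},\dots,X_{s_l})$. We claim that
\[
  \Lambda_n(g):=\int_s^t\Big(\E[\Psi_n\,g(U^n_r,X^n_r)]-\E[\Psi\,g(r,X_r)]\Big)\dd r\longrightarrow0
\]
for every bounded measurable $g$ on $[0,\infty)\times\bar E$. By Step~3 and $U^n_r\to r$, this holds if $g$ is continuous, and also if $g$ vanishes on $[0,t+1]\times\bar E$. It remains to treat $g\one_{[0,t+1]\times\bar E}$, which lies in $L^1(m)$. For $n\ge1/s$ and any $g\in L^1(m)$,
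\[
  |\Lambda_n(g)|\le\frac1n\sum_{k\ge1}\beta_k(|g|)+m(|g|)=2\,m(|g|).
\]
Continuous functions of compact support are dense in $L^1(m)$, so the claim follows.

Now take $g=a\A f$ with $f\in\D_0$. The normalized sum in \eqref{eq:discrete} differs from $\int_0^tg(U^n_r,X^n_r)\dd r$ by at most $2\|g\|/n$. Letting $n\to\infty$ in \eqref{eq:discrete} therefore gives $\E[\Psi\,(N^f_t-N^f_s)]=0$. By right-continuity this extends to arbitrary times $0\le s_1,\dots,s_l\le s<t$, so $N^f$ is a martingale.
\end{proof}

\subsection{Inverting the Time-Change}\label{subsec:invert}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Set $a:=\sigma$ on $[0,t_0)\times E$ and $a:=1$ on the rest of $[0,\infty)\times\bar E$. For $t>t_0$, let $q_t$ be the law of $Z_{t-t_0}$ under $P_{q_{t_0}}$. By \eqref{eq:bounded} each $a\A f$ is bounded, and $(q_t)_{t\ge0}$ solves the Fokker--Planck equation for $(a\A,\mu_0)$. Let $X$ be the process from Proposition~\ref{prop:super} and $(\F_t)$ the usual augmentation of its filtration. The right-continuous processes $N^f$, $f\in\D_0$, are $(\F_t)$-martingales. Define
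\[
  \alpha(t):=\int_0^ta(s,X_s)\dd s\in[0,\infty],\qquad \kappa(u):=\inf\{t\ge0:\alpha(t)>u\}.
\]
The map $\kappa$ is non-decreasing and right-continuous, and each $\kappa(u)$ is a stopping time. Since $a=1$ after $t_0$ and $\alpha$ is left-continuous,
\begin{equation}\label{eq:kappa}
  \kappa(u)\le t_0+u\quad\text{and}\quad\alpha(\kappa(u))\le u.
\end{equation}
Put $M_u:=X_{\kappa(u)}$ and $\zeta:=\sup_u\kappa(u)$.
\smallskip

\textit{Step 1: $M$ has paths in $D_E[0,\infty)$.} Choose increasing compact sets $K_i\subset E$ whose interiors cover $E$, and let $\eta_i:=\inf\{t\ge0:X_t\notin K_i\}$. Fix $u$. The limit $W:=\lim_iX_{\eta_i\wedge\kappa(u)}$ exists in $\bar E$, because the times increase and are bounded. Apply optional sampling to $N^{h_j}$ at $\eta_i\wedge\kappa(u)$ and let $i\to\infty$. This gives
\[
  \big|\E[h_j(W)]-\mu_0(h_j)\big|\le\E\int_0^{\kappa(u)}|\A h_j(X_s)|\,a(s,X_s)\dd s.
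\]
By \eqref{eq:kappa} and dominated convergence, the right-hand side tends to $0$ as $j\to\infty$. Since $h_j\to\one_E$ boundedly on $\bar E$, we get $\P(W\in E)=1$. Now $X_{\eta_i}$ lies outside the interior of $K_i$, so $W=\Delta$ on the event that $\eta_i\le\kappa(u)$ for all $i$. Hence, almost surely, $\kappa(u)<\eta_i$ for some $i$.

Almost surely this holds for all integers $u$, and so for all $u\ge0$. Thus $M$ is RCLL in $E$. By \eqref{eq:bounded}, $\alpha$ is finite and continuous on each $[0,\eta_i)$, so $\alpha(\kappa(u))=u$. It follows that $\kappa(u)<\zeta$ for all $u$, that $\alpha$ is finite and continuous on $[0,\zeta)$, and that
\begin{equation}\label{eq:zeta}
  \alpha(t)\uparrow\infty\quad\text{as }t\uparrow\zeta.
\end{equation}

\textit{Step 2: Almost surely, $X_t=M_{\alpha(t)}$ for all $t<\zeta$.} Fix $t$ and consider the stopping time
\[
  \theta:=\inf\Big\{s>t:\int_t^sa(r,X_r)\dd r>0\Big\}\le t\vee t_0.
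\]
The integral in \eqref{eq:Nf} is constant on $[t,\theta]$, so $\E[f(X_\theta)\mid\F_t]=f(X_t)$ for $f\in\D_0$. Using this for $f$ and $f^2$ yields $\E[(f(X_\theta)-f(X_t))^2]=0$. Hence $X_\theta=X_t$ almost surely. On $\{t<\zeta\}$ we have $\theta=\kappa(\alpha(t))$. This proves the claim for rational $t$, and right-continuity gives it for all $t<\zeta$.
\smallskip

\textit{Step 3: $M$ has law $P_{\mu_0}$.} By Step~2, $M_0=X_0$ has law $\mu_0$, and the substitution $v=\alpha(s)$ gives
\[
  N^f_{\kappa(u)}=f(M_u)-\int_0^u\A f(M_v)\dd v,\quad f\in\D_0.
\]
The stopping times $\kappa(u)$ are bounded, so the right-hand side is an $(\F_{\kappa(u)})$-martingale, and hence a martingale in the filtration of $M$. Uniform approximation of $(f,\A f)$ extends this to all $f\in\D$. The claim now follows from Assumption~\ref{ass:A}.
\smallskip

\textit{Step 4: Conclusion.} By Step~3 and Lemma~\ref{lem:clock}~(i), the path $M$ is almost surely admissible. By Step~2,
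\[
  \alpha(t)=\int_0^t\sigma(s,M_{\alpha(s)})\dd s,\quad t<\zeta\wedge t_0.
\]
Lemma~\ref{lem:clock}~(ii) gives $\alpha(t)=\tau(t,M)\le\tau(t_0,M)<\infty$ for these $t$. In view of \eqref{eq:zeta} this forces $\zeta>t_0$, and by continuity $\alpha=\tau(\cdot,M)$ on all of $[0,t_0]$. Therefore
\[
  X_t=M_{\tau(t,M)},\quad t\in[0,t_0].
\]
The left-hand side has law $q_t$. By Step~3, the right-hand side has the law $p_t$ of Proposition~\ref{prop:existence}.
\end{proof}

\begin{remark}
Assumption~\ref{ass:alt} entered only through \eqref{eq:bounded} and Lemma~\ref{lem:clock}~(i). In case~(b), the condition $\sigma\A f\in C_0([0,t_0]\times E)$ can therefore be weakened to boundedness of $\sigma\A f$.
\end{remark}

\appendix

\section{Standard results used in the proofs}\label{sec:appendix}

The first result is Banach's fixed point theorem for the norm $\sup_u\exp(-2\int_0^u\ell(v)\dd v)\,|T(u)|$.

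\begin{theorem}[Picard iteration]\label{thm:picard}
Let $b\colon[0,\infty)\times[0,u_0]\to[0,\infty)$ be measurable. Suppose $b(t,u)\le\ell(u)$ and $|b(t,u)-b(s,u)|\le\ell(u)|t-s|$ for all $s,t,u$ and some integrable $\ell$. Then $T(u)=\int_0^ub(T(v),v)\dd v$ has exactly one solution on $[0,u_0]$. It is the uniform limit of the Picard iterates started from $0$.
\end{theorem}

\begin{theorem}[{\cite[Chap.~4, Thm.~4.6]{EK}}]\label{thm:mixture}
Under Assumption~\ref{ass:A}, the map $x\mapsto P_x(C)$ is Borel for every Borel set $C\subset D_E[0,\infty)$. Consequently $P_\mu=\int P_x\,\mu(\mathrm{d}x)$, since this mixture solves the martingale problem for $(\A,\mu)$.
\end{theorem}

\begin{theorem}[{Strassen \cite[Thm.~8]{Str}}]\label{thm:strassen}
Let $\lambda,\lambda'$ be compactly supported probability measures on $\R^n$ with $\lambda(\Phi)\le\lambda'(\Phi)$ for all convex $\Phi\colon\R^n\to\R$. Then there is a Markov kernel $R$ with $\lambda R=\lambda'$ and $\int w\,R(z,\mathrm{d}w)=z$ for $\lambda$-almost every $z$.
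\end{theorem}

\begin{theorem}[{Aldous \cite{Ald}; see \cite[Chap.~3, Thms.~7.8 and 8.6]{EK}}]\label{thm:aldous}
Let $X^n$ be RCLL processes in a compact metric space $(\bar E,\bar d)$. Suppose that $\bar d(X^n_{\theta_n},X^n_{\theta_n+\delta_n})\to0$ in probability whenever $\theta_n$ are uniformly bounded stopping times of $X^n$ and $\delta_n$ are positive constants tending to $0$. Then a subsequence converges in law in $D_{\bar E}[0,\infty)$. Along it, the finite-dimensional laws converge at all times outside a countable set.
\end{theorem}

\end{document}
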